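\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf DEPLOYING ROBOTS WITH MANY SENSORS IN $H$-FREE GRAPHS:\\[3pt]
A PROOF OF THE DOMATIC GY\'ARF\'AS--SUMNER CONJECTURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $H$ be a tree of diameter at most three, possibly together with isolated vertices. We prove that every graph of minimum degree $\delta$ with no induced copy of $H$ has $(1-o(1))\delta/\ln\delta$ pairwise disjoint dominating sets. This is asymptotically best possible unless $H$ is an induced subgraph of the four-vertex path, and for graphs $H$ not of the stated form no unbounded lower bound holds. The result proves the domatic analogue of the Gy\'arf\'as--Sumner conjecture proposed by Chuet, Djelloul, La, Pirot and Zaredehabadi. It also determines, for every $H$, how the number of sensor types that an $H$-free network of robots is guaranteed to support grows with the minimum degree.
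\end{abstract}

\section{Introduction}

Suppose that a team of robots has to monitor more quantities than any one robot can measure. Each robot carries $r$ sensors and can also read the sensors of the robots it communicates with. Every type of sensor in use must be readable by every robot. How many types can be used?

One would expect the answer to grow when every robot has many neighbors. For arbitrary networks it does not, but real networks avoid certain patterns. For instance, if robots in the plane communicate within a fixed range, then no robot has six neighbors that are pairwise out of range. In this paper we determine which forbidden patterns make the answer grow, and how fast.

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. For a set $D$ of vertices, $N(D)$ is the set of vertices with at least one neighbor in $D$; it may intersect $D$. The set $D$ is {\em dominating} in $G$ if $D\cup N(D)=V(G)$, and {\em total dominating} if $N(D)=V(G)$. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. We denote the path on $n$ vertices by $P_n$ and the union of two disjoint edges by $2K_2$.

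An {\em $r$-configuration}~\cite{FYK} gives each vertex a set of $r$ labels so that each label in use occupies a dominating set. The largest number of labels in an $r$-configuration on $G$ is denoted by $D_r(G)$. Thus $D_1(G)$ is the {\em domatic number}~\cite{CH}, the maximum number of pairwise disjoint dominating sets. If $G$ has minimum degree $\delta\ge1$, then
\begin{equation}\label{eq:trivial}
2r\le rD_1(G)\le D_r(G)\le r(\delta+1).
\end{equation}
For the first inequality take a maximal independent set and its complement. For the second, replace each label by $r$ new ones.

Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} proved that $D_1(G)\ge(1-o(1))\delta/\ln\Delta$, where $\Delta$ is the maximum degree. No bound in terms of $\delta$ alone is possible, because Zelinka~\cite{Z} found graphs of arbitrarily large minimum degree and domatic number two. Forbidding an induced subgraph can help. Abbas, Egerstedt, Liu, Thomas and Whalen~\cite{AELTW} proved that, with eight exceptions, connected $K_{1,6}$-free graphs of minimum degree at least two satisfy $D_2(G)\ge5$. They also showed that large minimum degree cannot replace the forbidden star. (The star is not needed for the fractional version of their theorem~\cite{CDLP}.) For unit disk graphs, a constant-factor approximation of the domatic number is given in~\cite{PPV}.

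Chuet, Djelloul, La, Pirot and Zaredehabadi~\cite{CDLPZ} call a class of graphs {\em DOM-bounded} if the domatic number of its members tends to infinity with the minimum degree. In analogy with the Gy\'arf\'as--Sumner conjecture on chromatic number, they conjectured the following.

\begin{quote}
{\em For a connected graph $H$, the class of $H$-free graphs is DOM-bounded if and only if $H$ is a tree of diameter at most three.}
\end{quote}

\noindent
They proved that the condition is necessary, and they reduced the case of disconnected $H$ to the connected case, with an exponential loss in the bound. They proved sufficiency for $P_4$ and for stars, obtaining $D_1(G)\ge\lfloor\delta/(3\log\delta)\rfloor$ for $K_{1,t+1}$-free graphs with $\delta\ge4^{1+t^2}$. All trees of diameter three other than $P_4$ were left open.

We prove the conjecture with the asymptotically optimal bound. For a graph $H$ on at least three vertices, let $d_r(H,\delta)$ be the minimum of $D_r(G)$ over all $H$-free graphs $G$ of minimum degree at least $\delta$.

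\begin{theorem}\label{thm:main}
Let $H$ be a graph on at least three vertices, and let $r,\delta\ge1$ be integers.
\begin{enumerate}
\item[\rm(i)] If $H$ contains a cycle or an induced $2K_2$, then $d_r(H,\delta)=2r$.
\item[\rm(ii)] If $H$ is an induced subgraph of $P_4$, then $r(\delta/2+1)\le d_r(H,\delta)\le r(\delta+1)$.
\item[\rm(iii)] In all other cases, as $\delta\to\infty$,
\[
d_r(H,\delta)=\frac{r\delta}{\ln\delta+O(\ln\ln\delta)},
\]
where the implied constant depends only on $H$.
\end{enumerate}
\end{theorem}

A tree has no induced $2K_2$ exactly when its diameter is at most three, so Theorem~\ref{thm:main} contains the conjecture (which is trivial for $H$ on at most two vertices). The new part is the lower bound in (iii). Part (ii) and the constructions behind the upper bounds in (i) and (iii) come from~\cite{CDLPZ,Z}.

We derive the lower bound from a more general theorem. Let $T_s$ be the rooted tree of depth two in which the root and each of its children have $s$ children. Let $Q_s$ be obtained from $K_s$ by attaching $s$ pendant vertices to each vertex. Let $\rho_s$ be the Ramsey number, the least $n$ such that every graph on $n$ vertices has a clique or an independent set of size $s$. For $x\ge3$ put
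\[
\varphi(x)=\ln x+5\ln\ln x+20 .
\]

\begin{theorem}\label{thm:two}
Let $s\ge2$ and $\delta\ge1$ be integers. Every graph of minimum degree at least $\delta$ that is both $T_s$-free and $Q_s$-free has
\[
\left\lfloor\frac{\delta}{\rho_s+\varphi((2s^2+3)\delta)}\right\rfloor
\]
pairwise disjoint total dominating sets.
\end{theorem}

For the trees in the conjecture we also find the right dependence on the size of the tree. The {\em double star} $S_t$ consists of an edge with $t$ pendant vertices attached to each end.

\begin{theorem}\label{thm:double}
Let $t\ge2$ and $\delta\ge1$ be integers. Every $S_t$-free graph of minimum degree at least $\delta$ has
\[
\left\lfloor\frac{\delta}{t+\varphi((4t+2)\delta)}\right\rfloor
\]
pairwise disjoint total dominating sets. Moreover, $d_1(S_t,\delta)\le\lceil\delta/t\rceil+1$, and, with absolute implied constants,
\[
d_1(S_t,\delta)=\Theta\Bigl(1+\frac{\delta}{t+\ln\delta}\Bigr).
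\]
\end{theorem}

Theorem~\ref{thm:two} has consequences beyond a single forbidden graph. The first is a domatic counterpart of the theorem of Kierstead and Penrice~\cite{KP} on chromatic number and trees of radius two.

\begin{corollary}\label{cor:radius}
Fix a tree $T$ of radius at most two and an integer $q$. Every $T$-free, $K_q$-free graph $G$ of minimum degree $\delta$ satisfies $D_r(G)\ge(1-o(1))r\delta/\ln\delta$.
\end{corollary}

\begin{pf}
For large $s$, the graph $T_s$ contains an induced $T$ and $Q_s$ contains $K_q$. Apply Theorem~\ref{thm:two} and~\eqref{eq:trivial}.
\end{pf}

An {\em asteroidal triple} consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third.

\begin{corollary}\label{cor:at}
Every graph $G$ of minimum degree $\delta$ with no asteroidal triple satisfies $D_r(G)\ge(1-o(1))r\delta/\ln\delta$.
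\end{corollary}

\begin{pf}
In $T_3$ and in $Q_3$, three vertices of degree one with distinct neighbors form an asteroidal triple. Apply Theorem~\ref{thm:two} and~\eqref{eq:trivial}.
\end{pf}

The obstacle to a probabilistic proof is that a vertex may have arbitrarily many neighbors of small degree. We remove this obstacle for one label at a time. We give the label to a set chosen by local search, after which no vertex is responsible for too many of the vertices that still lack the label. The forbidden subgraphs ensure that this set takes only an $O(1/\delta)$ fraction of each neighborhood, so the step can be repeated for every label. The remaining vertices are then labeled at random. Repeatedly removing sets that meet every neighborhood sparsely is the method of shallow hitting sets~\cite{SY}. The difference here is that our sets need not be dominating.

Section~2 contains the lemmas behind these steps. Section~3 treats the case in which the obstacle is absent, which includes $K_{1,6}$-free graphs. Section~4 reduces the general case to that one and ends with examples showing the limits of the results.

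\section{Preliminary lemmas}

In the lemmas that follow, $G$ is a graph of minimum degree at least $\delta$, where $\delta\ge1$ is an integer. The {\em weight} of a set $X\subseteq V(G)$ is
\[
w(X)=\sum_{v\in X}\frac1{\deg(v)} .
\]
The first lemma is a variant of the greedy proof of the Caro--Wei bound.

\begin{lemma}\label{lem:indep}
Let $X_1,\dots,X_p$ be pairwise disjoint subsets of $V(G)$, each of weight at least $2ps$. Then $G$ has an independent set with exactly $s$ vertices in each $X_j$.
\end{lemma}

\begin{pf}
We choose the vertices one at a time. Call $X_j$ {\em unfinished} if fewer than $s$ of its vertices have been chosen. Call a vertex {\em available} if it lies in an unfinished set and is neither equal nor adjacent to a chosen vertex.

At each step choose an available vertex $v$ of smallest degree in $G$. The available vertices in $N[v]$ have total weight at most $(\deg(v)+1)/\deg(v)\le2$. Hence, after fewer than $ps$ steps, every unfinished set still contains available vertices of total weight at least two. So the process runs for $ps$ steps.
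\end{pf}

For $D\subseteq V(G)$ and $a\in D$, let $P_D(a)$ be the set of vertices whose only neighbor in $D$ is $a$. The sets $P_D(a)$, $a\in D$, are pairwise disjoint. We say that $D$ is {\em $\lambda$-irredundant} if $w(P_D(a))\ge\lambda$ for every $a\in D$.

\begin{lemma}\label{lem:search}
For every $U\subseteq V(G)$ and every $\lambda>0$ there is a $\lambda$-irredundant set $D\subseteq U$ such that $w(N(a)\setminus N(D))\le\lambda+1$ for every $a\in U$.
\end{lemma}

\begin{pf}
Start with $D=\emptyset$ and apply the following operations for as long as possible.
\begin{itemize}
\item If some $a\in D$ has $w(P_D(a))<\lambda$, delete $a$ from $D$.
\item If some $a\in U$ has $w(N(a)\setminus N(D))>\lambda+1$, add $a$ to $D$. (Such a vertex is not already in $D$.)
\end{itemize}
Each operation increases $w(N(D))-(\lambda+\frac12)|D|$ by more than $\frac12$. This quantity starts at zero and never exceeds $|V(G)|$. So the process stops after at most $2|V(G)|$ operations, and the final set is as required.
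\end{pf}

The next two lemmas are the only steps in the proofs of Theorems~\ref{thm:two} and~\ref{thm:double} that use the forbidden subgraphs. Both rely on the following observation. For a set $D$ and a vertex $b$, say that $a\in D$ is {\em close to $b$} if $w(P_D(a)\cap N[b])\ge2$. The sets $P_D(a)$ are disjoint and $w(N[b])\le(\deg(b)+1)/\delta\le2\deg(b)/\delta$. Therefore
\begin{equation}\label{eq:close}
\text{at most $\deg(b)/\delta$ vertices of $D$ are close to $b$.}
\end{equation}
Applying Ramsey's theorem to vertices with private neighbors, as we do next, is a familiar device in domination; compare~\cite{F}.

\begin{lemma}\label{lem:shallow}
Let $G$ be $T_s$-free and $Q_s$-free, and let $D$ be $(2s^2+2)$-irredundant. Then every vertex $b$ has at most $\rho_s\deg(b)/\delta$ neighbors in $D$.
\end{lemma}

\begin{pf}
Let $Y$ be the set of neighbors of $b$ in $D$ that are not close to $b$, and suppose that $|Y|\ge\rho_s$. Choose $a_1,\dots,a_s\in Y$ forming a clique or an independent set, and put $X_j=P_D(a_j)\setminus N[b]$. These sets are pairwise disjoint and each has weight at least $2s^2$. They contain none of $b,a_1,\dots,a_s$, because those vertices lie in $N[b]$.

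By Lemma~\ref{lem:indep} there is an independent set $I$ with exactly $s$ vertices in each $X_j$; we take $I\subseteq X_1\cup\dots\cup X_s$. The only neighbor among $b,a_1,\dots,a_s$ of a vertex in $X_j$ is $a_j$. If $a_1,\dots,a_s$ form a clique, then together with $I$ they induce $Q_s$. If they are independent, then together with $I$ and $b$ they induce $T_s$. Both are impossible, so $|Y|\le\rho_s-1$.

By~\eqref{eq:close}, the vertex $b$ has at most $\rho_s-1+\deg(b)/\delta\le\rho_s\deg(b)/\delta$ neighbors in $D$.
\end{pf}

\begin{lemma}\label{lem:shallowdouble}
Let $G$ be $S_t$-free, and let $D$ be $(4t+1)$-irredundant. Then every vertex $b$ has at most $t\deg(b)/\delta$ neighbors in $D$.
\end{lemma}

\begin{pf}
We first show that $D$ is independent. Suppose that $a,a'\in D$ are adjacent. The disjoint sets $P_D(a)\setminus\{a'\}$ and $P_D(a')\setminus\{a\}$ have weight at least $4t$. By Lemma~\ref{lem:indep} there is an independent set consisting of $t$ vertices from each of them. Together with $a$ and $a'$ it induces $S_t$, a contradiction.

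Since $\deg(b)\ge\delta$, we may assume that $b$ has at least $t+1$ neighbors in $D$. Let $a$ be any one of them, and let $a_1,\dots,a_t$ be $t$ others. Suppose that $a$ is not close to $b$. Then $P_D(a)\setminus N[b]$ has weight at least $2t$, and so by Lemma~\ref{lem:indep} it contains an independent set of size $t$. This set and $a,b,a_1,\dots,a_t$ induce $S_t$ with central edge $ab$, a contradiction. Thus every neighbor of $b$ in $D$ is close to $b$, and~\eqref{eq:close} completes the proof.
\end{pf}

We use two standard tools; see~\cite{AS}. The first is the Chernoff bound: a binomial random variable with mean $\mu$ is at most $(1-\eta)\mu$ with probability at most $e^{-\eta^2\mu/2}$, for $0<\eta<1$. The second is the Lov\'asz Local Lemma, in the following form. Suppose that each of finitely many events has probability at most $p$ and is determined by a set of mutually independent random variables. Suppose that each event shares variables with at most $d$ of the events, itself included. If $epd\le1$, then with positive probability none of the events occurs.

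The next lemma is a version of the polychromatic coloring bounds of~\cite{BPRS,FHKS} in which each label has its own family of sets. The proof follows the two-round method of~\cite{FHKS}.

\begin{lemma}\label{lem:color}
Let $k,m,\Delta$ be positive integers with $\Delta\ge3$ and $k\varphi(\Delta)\le m\le\Delta$. For $i=1,\dots,k$, let ${\cal F}_i$ be a finite family of $m$-element subsets of a finite set $R$, with repetitions allowed, such that each element lies in at most $\Delta$ members of ${\cal F}_i$. Then $R$ can be partitioned into sets $R_1,\dots,R_k$ so that $R_i$ meets every member of ${\cal F}_i$, for every $i$.
\end{lemma}

\begin{pf}
Put $L=\ln\Delta$, $\varphi=\varphi(\Delta)$ and $q=\lceil8\varphi L\rceil$. As $L\ge1$, we have $\varphi\le23L$ and $q\le185L^2$. If $k<2q$, let $\{1,\dots,k\}$ be a single {\em block}. Otherwise partition $\{1,\dots,k\}$ into blocks of size at least $q$ and less than $2q$.

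\medskip
\noindent{\bf Claim:} The elements of $R$ can be assigned to blocks so that, for every block $I$, every $i\in I$ and every $M\in{\cal F}_i$, at least $(\varphi-1)|I|$ elements of $M$ are assigned to $I$.

\medskip
\noindent{\bf Proof of Claim:} If there is only one block, this follows from $m\ge k\varphi$. Otherwise assign the elements independently, using the block $I$ with probability $|I|/k$. For $i\in I$ and $M\in{\cal F}_i$, the number of elements of $M$ assigned to $I$ is binomial with mean $\mu\ge\varphi|I|\ge\varphi q$. By the Chernoff bound with $\eta=1/\varphi$, it is less than $(\varphi-1)|I|$ with probability at most
\[
e^{-\mu/(2\varphi^2)}\le e^{-q/(2\varphi)}\le\Delta^{-4}.
\]
This event shares variables with at most $mk\Delta\le\Delta^3$ such events. Since $e/\Delta\le1$, the Local Lemma proves the claim.

\medskip
Fix such an assignment. For $i\in I$ and $M\in{\cal F}_i$, choose a set $M'\subseteq M$ of exactly $\lceil(\varphi-1)|I|\rceil$ elements assigned to $I$. Note that $|M'|\le\varphi|I|$. Now give each element of $R$ a uniformly random label from its block, independently. The probability that $M'$ misses the label $i$ is at most
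\[
(1-1/|I|)^{(\varphi-1)|I|}\le e^{1-\varphi}=\frac{e^{-19}}{\Delta L^5}.
\]
Only sets that come from the families ${\cal F}_j$ with $j\in I$ can meet $M'$. So this event shares variables with at most
\[
|M'|\,|I|\,\Delta\le4q^2\varphi\Delta\le4\cdot185^2\cdot23\,L^5\Delta<e^{15}L^5\Delta
\]
such events. By the Local Lemma there is a labeling in which none of them occurs. Let $R_i$ be the set of elements labeled $i$.
\end{pf}

\section{A special case}

In this section we assume that neighborhoods have bounded weight. For use in Section~4, we require each label to dominate only a prescribed set $B_i$, and we count only the weight inside that set.

\begin{lemma}\label{lem:special}
Let $k,m,\mu$ be positive integers with $\mu\ge3$ and $k\varphi(\mu\delta)\le m\le\delta$. Let $R,B_1,\dots,B_k\subseteq V(G)$ be such that
\begin{enumerate}
\item[\rm(a)] every vertex $b$ has at least $m\deg(b)/\delta$ neighbors in $R$, and
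\item[\rm(b)] $w(N(a)\cap B_i)\le\mu$ for every $a\in R$ and every $i$.
\end{enumerate}
Then $R$ can be partitioned into sets $R_1,\dots,R_k$ with $B_i\subseteq N(R_i)$ for every $i$.
\end{lemma}

\begin{pf}
Put $\Delta=\mu\delta$ and fix $i$. Form a network on disjoint copies of $B_i$ and $R$, together with a source and a sink. It has an arc of capacity $m$ from the source to each $b\in B_i$, an arc of capacity $1$ from $b$ to each $a\in N(b)\cap R$, and an arc of capacity $\Delta$ from each $a\in R$ to the sink.

Send $m$ units to each $b\in B_i$ and divide them equally among the arcs leaving $b$. By (a), each of these arcs carries at most $\delta/\deg(b)\le1$. By (b), each $a\in R$ receives at most $\delta\,w(N(a)\cap B_i)\le\Delta$. So this is a feasible flow of value $m|B_i|$, and by the integral flow theorem there is an integral flow of the same value. It gives, for every $b\in B_i$, a set $M_{b,i}\subseteq N(b)\cap R$ of size $m$, such that each element of $R$ lies in $M_{b,i}$ for at most $\Delta$ vertices $b\in B_i$.

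Apply Lemma~\ref{lem:color} to the families ${\cal F}_i=(M_{b,i}:b\in B_i)$. Then $R_i$ meets $M_{b,i}$ for every $b\in B_i$, and so $B_i\subseteq N(R_i)$.
\end{pf}

This already gives the optimal constant for stars, and it applies to stars of any size.

\begin{corollary}\label{cor:star}
For $t\ge2$, every $K_{1,t}$-free graph of minimum degree at least $\delta$ has $\lfloor\delta/\varphi(2t\delta)\rfloor$ pairwise disjoint total dominating sets.
\end{corollary}

\begin{pf}
By Lemma~\ref{lem:indep}, every neighborhood has weight less than $2t$. Apply Lemma~\ref{lem:special} with $m=\delta$, $\mu=2t$ and $R=B_i=V(G)$.
\end{pf}

\section{Main theorem}

We now reduce the general case to Lemma~\ref{lem:special}.

\begin{lemma}\label{lem:reduce}
Let $\lambda\ge2$ and $\rho\ge1$ be integers. Suppose that every vertex $b$ of $G$ has at most $\rho\deg(b)/\delta$ neighbors in every $\lambda$-irredundant set. Then $G$ has
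\[
k=\left\lfloor\frac{\delta}{\rho+\varphi((\lambda+1)\delta)}\right\rfloor
\]
pairwise disjoint total dominating sets.
\end{lemma}

\begin{pf}
We may assume that $k\ge1$. For $i=1,\dots,k$ in turn, let $A_i$ be the set given by Lemma~\ref{lem:search} for
\[
U_i=V(G)\setminus(A_1\cup\dots\cup A_{i-1}).
\]
Degrees, weights and neighborhoods are always taken in the whole graph $G$. Put
\[
R=V(G)\setminus(A_1\cup\dots\cup A_k),\qquad B_i=V(G)\setminus N(A_i),\qquad m=\delta-\rho k .
\]
By the choice of $k$ we have $k\varphi((\lambda+1)\delta)\le m\le\delta$.

Each $A_i$ is $\lambda$-irredundant. Hence every vertex $b$ has at least
\[
\deg(b)-k\rho\deg(b)/\delta=m\deg(b)/\delta
\]
neighbors in $R$. Every $a\in R$ belongs to every $U_i$, and so
\[
w(N(a)\cap B_i)=w(N(a)\setminus N(A_i))\le\lambda+1.
\]
Lemma~\ref{lem:special}, applied with $\mu=\lambda+1$, now gives a partition $R_1,\dots,R_k$ of $R$ with $B_i\subseteq N(R_i)$. The sets $A_i\cup R_i$ are pairwise disjoint, and each of them is total dominating.
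\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:two}]
Apply Lemmas~\ref{lem:shallow} and~\ref{lem:reduce} with $\lambda=2s^2+2$ and $\rho=\rho_s$.
\end{pf}

The upper bounds in the remaining two proofs use Examples 1--3 below.

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from~\eqref{eq:trivial} and Example~1.

For (ii), it is proved in~\cite{CDLPZ} that every $P_4$-free graph of minimum degree $\delta$ has domatic number at least $1+\delta/2$. Together with~\eqref{eq:trivial} this gives the lower bound. The $H$-free graph $K_{\delta+1}$ gives the upper bound.

In case (iii), $H$ is a forest with no induced $2K_2$. So at most one component of $H$ has an edge, and that component has diameter at most three. Let $h=|V(H)|$. Then $H$ is an induced subgraph of the graph $H'$ obtained from $S_h$ by adding $h$ isolated vertices.

Both $Q_{h+2}$ and $T_{h+2}$ contain an induced $H'$. In $Q_{h+2}$, take two clique vertices with $h$ pendant vertices each, and $h$ of the pendant vertices at a third clique vertex. In $T_{h+2}$, let $c_1,\dots,c_{h+2}$ be the children of the root. Take the root, the vertices $c_1,\dots,c_{h+1}$, $h$ children of $c_1$, and $h$ children of $c_{h+2}$. Thus every $H$-free graph is $T_{h+2}$-free and $Q_{h+2}$-free. By Theorem~\ref{thm:two} and~\eqref{eq:trivial},
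\[
d_r(H,\delta)\ge r\left\lfloor\frac{\delta}{\ln\delta+5\ln\ln\delta+O_H(1)}\right\rfloor .
\]

A forest with no independent set of size three has at most four vertices, and it is either $2K_2$ or an induced subgraph of $P_4$. So $H$ has an independent set of size three. The graph of Example~2 is therefore $H$-free, and it gives the matching upper bound.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:double}]
The first assertion follows from Lemmas~\ref{lem:shallowdouble} and~\ref{lem:reduce} with $\lambda=4t+1$ and $\rho=t$. The second is Example~3.

If $t\le\delta$, then $\varphi((4t+2)\delta)=O(1+\ln\delta)$. So the first assertion and $D_1\ge2$ give the lower bound in the last assertion. If $t>\delta$, then $D_1\ge2$ suffices. For the upper bound use Example~3 when $t\ge\ln\delta$ or $\delta$ is bounded by an absolute constant, and Example~2 otherwise.
\end{pf}

The lower bounds are constructive. Lemma~\ref{lem:search} is a local search of at most $2|V(G)|$ steps, and Lemma~\ref{lem:special} uses one flow computation per label. Both applications of the Local Lemma can be carried out by the algorithm of Moser and Tardos~\cite{MT}. So the dominating sets can be found in expected polynomial time.

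We finish with four examples. The first two are constructions from~\cite{CDLPZ}, building on~\cite{Z}, which we repeat in order to cover all $r$ and all large $\delta$.

\medskip
\noindent{\bf Example 1.}
Let $H$ contain a cycle or an induced $2K_2$. We may assume that $\delta\ge2$. Put $c=\max\{\delta,2^{2r+1}\}$. By a theorem of Erd\H os and Hajnal~\cite{EH}, there is a $\delta$-uniform hypergraph of girth greater than $|V(H)|$ such that every $c$-coloring of its vertices has a monochromatic edge. Take one with the fewest vertices. Then every vertex $v$ lies in at least $c$ edges. Otherwise we could delete $v$ and its edges, color the rest, and extend the coloring to $v$, since each edge forbids at most one color.

Let $G$ be the vertex--edge incidence graph of this hypergraph. If $H$ is a forest, also join every two vertices of the hypergraph. Then $G$ has minimum degree at least $\delta$. It is $H$-free, because it has large girth in the first case and no induced $2K_2$ in the second.

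Suppose that an $r$-configuration on $G$ uses all labels of a set $X$ of size $2r+1$. Color each vertex of the hypergraph by the set of its labels in $X$. Some edge is monochromatic, and the closed neighborhood of that edge in $G$ carries at most $2r$ labels of $X$. This contradiction shows that $D_r(G)\le2r$.

\medskip
\noindent{\bf Example 2.}
Let $\delta$ be large and $L=\ln\delta$. Take disjoint cliques $A$ and $B$ with $|A|=\lceil\delta(L+1)\rceil$ and $|B|=\lfloor\delta/L^2\rfloor$. Join each vertex of $A$ to each vertex of $B$ independently with probability $1/L$. The resulting graph $G$ has no independent set of size three. By the Chernoff bound with $\eta=1/(L+1)$, it has minimum degree at least $\delta$ with probability at least $1-\delta e^{-\delta/(2(L+1)^2)}=1-o(1)$.

Let $x=\lfloor(L-1)(L-6\ln L)\rfloor$. A fixed set of $x$ vertices of $A$ contains no neighbor of a fixed vertex of $B$ with probability
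\[
(1-1/L)^x\ge e^{-x/(L-1)}\ge L^6/\delta .
\]
So it dominates $B$ with probability at most $e^{-|B|L^6/\delta}\le e^{-L^4/2}$. There are at most $|A|^x\le e^{2L^3}$ such sets. Hence we can choose $G$ to have minimum degree at least $\delta$ and so that every dominating set contained in $A$ has more than $x$ vertices.

In an $r$-configuration, at most $r|B|$ labels appear on $B$, and every other label appears on more than $x$ vertices of $A$. Therefore
\[
D_r(G)\le r|B|+\frac{r|A|}{x+1}\le\frac{r\delta}{\ln\delta-O(\ln\ln\delta)} .
\]
This graph has no asteroidal triple and no induced $K_{1,3}$. So Corollary~\ref{cor:at} is asymptotically sharp, and so is Corollary~\ref{cor:star} for each fixed $t\ge3$.

\medskip
\noindent{\bf Example 3.}
Let $t\ge2$ and $z=\lceil\delta/t\rceil$. Take $n$ disjoint cliques of size $z$, where $n$ is large. For every $t$ of these cliques, add a new vertex adjacent to all their vertices. The resulting graph has minimum degree at least $\delta$.

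This graph is $S_t$-free. Indeed, the ends of an edge inside a clique have the same closed neighborhood. Every other edge joins a new vertex $b$ to a clique vertex $a$, and $N(b)\setminus N[a]$ is a union of $t-1$ cliques. So no edge is the central edge of an induced $S_t$.

Suppose that the graph has a $1$-configuration with $z+2$ labels. If $n>(t-1)2^{z+2}$, then some $t$ cliques carry the same set of labels. The closed neighborhood of the corresponding new vertex carries at most $z+1$ labels, a contradiction. So the domatic number is at most $\lceil\delta/t\rceil+1$.

\medskip
It is natural to ask whether Corollary~\ref{cor:radius} holds for all trees. It does not, even for bipartite graphs and even if only DOM-boundedness is required. We use a hypergraph of Pach, Tardos and T\'oth~\cite{PTT}.

\medskip
\noindent{\bf Example 4.}
Let $\delta\ge2$. Take a rooted tree in which all leaves have depth $\delta$ and every other node has $\delta$ children. We define a bipartite graph $G$, one side of which consists of the nodes other than the root. For each set of $\delta$ siblings we add one {\em sibling vertex} adjacent to them. For each root-to-leaf path we add $\delta$ {\em path vertices}, each adjacent to the $\delta$ non-root nodes of the path. Then $G$ has minimum degree $\delta$.

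We claim that $D_1(G)\le3$. Suppose that a $1$-configuration has at least four labels, including $1$ and $2$. A sibling vertex carries only one label, so every set of siblings contains a node labeled $1$ or $2$. Following such nodes down from the root, we find a path vertex whose closed neighborhood carries at most three labels, a contradiction.

We also claim that $G$ is $P_{12}$-free. Let $P$ be an induced path with at least two vertices, and let $x$ be a node of smallest depth on $P$. Follow $P$ from $x$ in one direction.

Suppose first that the next vertex is a path vertex. Then the following node $y$ is a descendant of $x$. Every path vertex adjacent to $y$ or to a sibling of $y$ is adjacent to $x$. So after $y$ the path $P$ can visit only the sibling vertex of $y$ and one sibling of $y$. This direction thus has at most four vertices.

Suppose instead that the next vertex is the sibling vertex of $x$. The following node again has smallest depth, and it can be followed only by a path vertex. So this direction has at most six vertices. At most one direction is of this second kind, and hence $P$ has at most $11$ vertices.

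\medskip
We do not know exactly which trees can replace $T$ in Corollary~\ref{cor:radius}. More generally, it remains open which finite families of forbidden induced subgraphs define DOM-bounded classes.

\begin{thebibliography}{99}

\bibitem{AELTW} W.~Abbas, M.~Egerstedt, C.-H.~Liu, R.~Thomas and P.~Whalen, Deploying robots with two sensors in $K_{1,6}$-free graphs, {\em J. Graph Theory} {\bf 82} (2016), 236--252.

\bibitem{AS} N.~Alon and J.~H.~Spencer, {\em The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BPRS} B.~Bollob\'as, D.~Pritchard, T.~Rothvo\ss\ and A.~Scott, Cover-decomposition and polychromatic numbers, {\em SIAM J. Discrete Math.} {\bf 27} (2013), 240--256.

\bibitem{CDLP} Q.~Chuet, H.~Demaret, H.~La and F.~Pirot, Fractional domatic number and minimum degree, arXiv:2508.19617.

\bibitem{CDLPZ} Q.~Chuet, S.~Djelloul, H.~La, F.~Pirot and H.~Zaredehabadi, A domatic analogue of $\chi$-bounded graph classes and the Gy\'arf\'as--Sumner conjecture, arXiv:2606.02030.

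\bibitem{CH} E.~J.~Cockayne and S.~T.~Hedetniemi, Towards a theory of domination in graphs, {\em Networks} {\bf 7} (1977), 247--261.

\bibitem{EH} P.~Erd\H os and A.~Hajnal, On chromatic number of graphs and set-systems, {\em Acta Math. Acad. Sci. Hungar.} {\bf 17} (1966), 61--99.

\bibitem{FHKS} U.~Feige, M.~M.~Halld\'orsson, G.~Kortsarz and A.~Srinivasan, Approximating the domatic number, {\em SIAM J. Comput.} {\bf 32} (2002), 172--195.

\bibitem{FYK} S.~Fujita, M.~Yamashita and T.~Kameda, A study on $r$-configurations---a resource assignment problem on graphs, {\em SIAM J. Discrete Math.} {\bf 13} (2000), 227--254.

\bibitem{F} M.~Furuya, Forbidden subgraphs for constant domination number, arXiv:1803.03913.

\bibitem{KP} H.~A.~Kierstead and S.~G.~Penrice, Radius two trees specify $\chi$-bounded classes, {\em J. Graph Theory} {\bf 18} (1994), 119--129.

\bibitem{MT} R.~A.~Moser and G.~Tardos, A constructive proof of the general Lov\'asz Local Lemma, {\em J. ACM} {\bf 57} (2010), Article 11.

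\bibitem{PTT} J.~Pach, G.~Tardos and G.~T\'oth, Indecomposable coverings, {\em Canad. Math. Bull.} {\bf 52} (2009), 451--463.

\bibitem{PPV} S.~Pandit, S.~V.~Pemmaraju and K.~Varadarajan, Approximation algorithms for domatic partitions of unit disk graphs, in {\em APPROX/RANDOM 2009}, Springer, 312--325.

\bibitem{SY} S.~Smorodinsky and Y.~Yuditsky, Polychromatic coloring for half-planes, {\em J. Combin. Theory Ser. A} {\bf 119} (2012), 146--154.

\bibitem{Z} B.~Zelinka, Domatic number and degrees of vertices of a graph, {\em Math. Slovaca} {\bf 33} (1983), 145--147.

\end{thebibliography}

\end{document}
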